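\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\ri}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\sld}{\square}
\newcommand{\hsld}{{\hat\square}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\spm}{\mathrm{sp}}
\DeclareMathOperator{\dimtrg}{dim.trg}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
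\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The exact range of descent for solid quasi-coherent sheaves on perfectoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that solid quasi-coherent sheaves on an affinoid perfectoid space are computed by $v$-descent if and only if the fibers of its specialization map have bounded dimension. We also show that $v$-descent fails if solid modules are not modified as in the work of Anschütz and Mann.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. Anschütz and Mann \cite{AM} have constructed a hypercomplete $v$-sheaf of $\infty$-categories $X\mapsto\D^a_\hsld(\ri_X^+)$ on perfectoid spaces over $\Z_p$. We determine the affinoid spaces $X=\Spa(A,A^+)$ on which its value is the expected category of $A^+$-modules. Let $\delta(X)\in\N\cup\{\infty\}$ be the supremum of the Krull dimensions of the fibers of the specialization map $|X|\to\Spec(A^+/A^{\circ\circ})$.

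\begin{theorem}[Section \ref{sec:main}]\label{thm:main}
Let $X=\Spa(A,A^+)$ be an affinoid perfectoid space with pseudo-uniformizer $\pi$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\delta(X)<\infty$.
\item $X$ is $p$-bounded, i.e., $X_\et$ has finite $p$-cohomological dimension.
\item The natural functor $\D^a_\hsld(A^+)\to\D^a_\hsld(\ri_X^+)$ is an equivalence.
\item The natural functor $\D_\hsld(A,A^+)\to\D_\hsld(\ri_X)$ is an equivalence.
\item The natural functor $\D^a_\sld(A^+/\pi)\to\D^a_\sld(\ri_X^+/\pi)$ is an equivalence.
\end{enumerate}
If these conditions fail, then none of the three functors is fully faithful.
\end{theorem}

The category $\D_\hsld(A^+)$ arises from the solid category $\D_\sld(A^+)$ by $\pi$-adically completing the compact generators, and the superscript $a$ denotes almost modules. The functors in (d) and (e) are obtained from the one in (c) by passing to modules over $A$ and $A^+/\pi$. The result that Theorem \ref{thm:main} improves is the following.

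\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:AM}
Condition (c) holds if there is a map $X^\flat\to Z$ of finite $\dimtrg$ with $Z$ totally disconnected.
\end{theorem}

Its predecessor modulo $\pi$ is \cite[Theorem 3.5.21]{Mann}, and it underlies the $6$-functor formalism of \cite{ALM}. The hypothesis of Theorem \ref{thm:AM} implies $\delta(X)<\infty$, and so does finiteness of the Krull dimension of $|X|$ (Lemma \ref{lem:bounds}). The new range is strictly larger than the old one. In fact, every affinoid perfectoid space is homeomorphic to one with $\delta=0$, and for the infinite-dimensional ball this gives a space outside the scope of Theorem \ref{thm:AM} (Proposition \ref{prop:kronecker}). The infinite-dimensional ball itself has $\delta=\infty$. Thus the hypothesis cannot simply be dropped, even after inverting $\pi$ or reducing modulo $\pi$.

One could also hope to improve Theorem \ref{thm:AM} by replacing $\D_\hsld$ with $\D_\sld$. It is remarked in \cite{AM} that the method used there does not appear to allow this. We show that the statement itself would be false.

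\begin{theorem}[Section \ref{sec:unmodified}]\label{thm:unmodified}
In characteristic $0$ as well as in characteristic $p$, there is a surjection $\Spa(B,B^+)\to\Spa(A,A^+)$ of strictly totally disconnected spaces such that the pullback $\D_\sld(A,A^+)\to\D_\sld(B,B^+)$ kills a non-zero object. Hence neither $\D_\sld(A,A^+)$ nor $\D^a_\sld(A^+)$ satisfies $v$-descent on strictly totally disconnected spaces.
\end{theorem}

We make no claim about pro-étale descent for $\D_\sld$.

Two recent works treat neighbouring questions. For perfect complexes, $v$-descent holds on all affinoid perfectoid spaces over $\mathbb Q_p$ \cite[Appendix C]{LNRZ}. For separable rings with induced analytic ring structure, \cite{ABLRS} obtains descendable covers by strictly totally disconnected rings when the Berkovich spectrum has finite cohomological dimension, and shows that such covers do not always exist. In our setting, finite dimension of the Berkovich spectrum is neither necessary (Proposition \ref{prop:kronecker}) nor sufficient (Example \ref{ex:infinite}).

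Let us outline the proof of Theorem \ref{thm:main}, section by section. In Section \ref{sec:delta} we prove that (a) implies (b). The number $\delta(X)$ bounds the fiber dimensions of all admissible blow-ups of $\Spec A^+$, and affine $\Fp$-schemes have $p$-cohomological dimension at most $1$.

In Section \ref{sec:descent} we prove that (b) implies (c). From \cite{AM} we take the basic properties of $\D_\hsld$, étale descent, and descent on totally disconnected spaces. We do not need nuclear sheaves on diamonds or descent on relative compactifications. Instead we prove a nilpotence statement up to phantom maps. Modulo $\pi^k$ it comes from the descent spectral sequence on $X_\et$, with a bound independent of $k$, and so it survives $\pi$-adic completion.

Section \ref{sec:obstruction} contains the converse. For $1\le n\le\delta(X)$ we construct a solid module which is almost $(n-1)$-connective locally on $X$, but has a non-torsion global section in degree $0$. If $n$ can be arbitrarily large, then the direct sum of these modules agrees with their product locally but not globally. The algebraic lemma that detects the section also yields Theorem \ref{thm:unmodified}.

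\subsection{Notations and conventions}

We use a cut-off cardinal as in \cite{AM}. Mapping objects, tensor products and quotients $M/\pi$ are derived unless we say otherwise. An object is $m$-connective if $\pi_i=0$ for $i<m$, and right-bounded if this holds for some $m$. For a point $x$ of a perfectoid space, $(K(x),K(x)^+)$ is the completed residue field and $\kappa(x)$ is the residue field of the valuation ring $K(x)^+$. We write $\cd_p$ for the cohomological dimension of étale $\Fp$-sheaves. By dévissage it also bounds the cohomology of $\Z/p^m$-sheaves.

\section{The specialization dimension}\label{sec:delta}

This section studies the invariant $\delta$ and involves no condensed mathematics. Throughout, $X=\Spa(A,A^+)$ is affinoid perfectoid with pseudo-uniformizer $\pi$.

\subsection{Definition and examples}

\begin{definition}
Let $\spm\colon|X|\to\Spec(A^+/A^{\circ\circ})$ send $x$ to the prime ideal $\{a:|a(x)|<1\}$. The \emph{specialization dimension} $\delta(X)$ is the supremum of the lengths of chains of specializations contained in a fiber of $\spm$.
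\end{definition}

The residue field $\kappa(\spm(x))$ is the subfield of $\kappa(x)$ generated by the image of $A^+$.

\begin{lemma}\label{lem:trdeg}
We have $\delta(X)=\sup_{x\in X}\trdeg\big(\kappa(x)/\kappa(\spm(x))\big)$ in $\N\cup\{\infty\}$.
\end{lemma}
\begin{proof}
As $X$ is analytic, all specializations are vertical. So the specializations of $x$ correspond to the valuation rings of $\kappa(x)$ that contain the image of $A^+$. Such a specialization lies in the same fiber as $x$ if and only if the valuation ring contains $\kappa(\spm(x))$. The supremum of the ranks of these valuation rings is the transcendence degree.
\end{proof}

For a map $f\colon X\to Z$ and a point $x\in X$, Abhyankar's inequality \cite[VI.10.3, Corollaire 1]{Bou} gives
\begin{equation}\label{eq:abh}
\trdeg\big(\kappa(x)/\kappa(f(x))\big)\le\dimtrg f,
\end{equation}
since residue fields do not change under completion.

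\begin{lemma}\label{lem:bounds}
\begin{enumerate}[(i)]
\item $\delta(X)=\delta(X^\flat)\le\dim|X|$.
\item If $X$ is totally disconnected, then $\delta(X)=0$.
\item For a map $f\colon X\to Z$ of affinoid perfectoid spaces, $\delta(X)\le\delta(Z)+\dimtrg f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Tilting preserves the map $\spm$, which gives (i). In (ii), $\spm$ is a homeomorphism by \cite[Lemma 3.6.1]{Mann}. Part (iii) follows from Lemma \ref{lem:trdeg} and \eqref{eq:abh}, because $\kappa(\spm(f(x)))\subseteq\kappa(\spm(x))$.
\end{proof}

\begin{example}\label{ex:infinite}
\begin{enumerate}[(a)]
\item Let $X$ be the perfectoid unit ball with coordinates $T_1,T_2,\dots$ over a perfectoid field $F$ with residue field $k$ and pseudo-uniformizer $\pi$. Let $x$ be the Gauss point of polyradius $|\pi|$. Then $\kappa(\spm(x))=k$, and the $T_i/\pi$ have algebraically independent residues over $k$. So $\delta(X)=\infty$.
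\item Let $F^+\subseteq F$ be the smallest ring of integral elements. Then $\delta(\Spa(F,F^+))=\trdeg(k/\Fp)$. This can be infinite, although the Berkovich spectrum is a point.
\end{enumerate}
\end{example}

The next construction is a perfectoid version of the Kronecker function ring, whose spectrum is a Riemann--Zariski space \cite{DF}.

\begin{proposition}\label{prop:kronecker}
There is a map $X'\to X$ of affinoid perfectoid spaces which is a homeomorphism, with $\delta(X')=0$. If $X$ is the ball of Example \ref{ex:infinite}(a) over $F=\Fp((\pi^{1/p^\infty}))$, then $X'$ has no map of finite $\dimtrg$ to a totally disconnected space.
\end{proposition}
\begin{proof}
Consider the perfectoid unit disc over $X$ with coordinate $T$. Every polynomial $g=\sum a_iT^i\in A[T]$ with at least one invertible coefficient defines a rational subset $\{|a_i|\le|g|\ne0\text{ for all }i\}$. Let $X'=\Spa(A',A'^+)$ be the intersection of these subsets. It is affinoid perfectoid, being a cofiltered limit of rational subsets.

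A point $x'$ over $x\in X$ lies in $X'$ if and only if $|g(x')|=\max_i|a_i(x)|$ for all such $g$. This identity then holds for every $g\in A[T]$, as one sees by adding $\pi^mT^e$ with $e>\deg g$ and $m\gg0$. It says that $T$ has transcendental residue over $\kappa(x)$. So the fiber of $X'$ over $x$ consists of the Gauss point alone, and $\kappa(x')=\kappa(x)(T^{1/p^\infty})$. The map $|X'|\to|X|$ is a generalizing spectral bijection, hence a homeomorphism \cite[Lemma 2.5]{Sch}.

A non-zero element of $\kappa(x)$ is the residue of some $a/b$ with $a,b\in A$ and $|a(x)|=|b(x)|>|\pi^m(x)|$ for some $m$. Put $g=a+bT+\pi^mT^2$. Then $a/g$ and $b/g$ lie in $A'^+$ and have absolute value $1$ at $x'$. Thus $A'^+$ generates the field $\kappa(x')$, and $\delta(X')=0$.

Now let $X$ be the ball and $f\colon X'\to Z$ a map to a totally disconnected space. As $X'$ is connected, $f$ sends all points of rank $1$ to a single point $z$. The point above the origin shows that $\trdeg(\kappa(z)/\Fp)\le1$. For the point $x'$ above the Gauss point of $X$, we have $\trdeg(\kappa(x')/\Fp)=\infty$. By \eqref{eq:abh}, $\dimtrg f=\infty$.
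\end{proof}

\subsection{Cohomological dimension}

We bound $\cd_p(X)$ by means of the limit of the étale topoi of formal models. This limit plays the role of the strongly étale site, for which see \cite{Hue}.

\begin{proposition}\label{prop:cd}
We have $\cd_p(X)\le\delta(X)+4$.
\end{proposition}
\begin{proof}
Assume $\delta:=\delta(X)<\infty$. Let $J$ run through the finitely generated ideals of $A^+$ that contain a power of $\pi$, directed by divisibility. Let $S_J$ be the locus $\pi=0$ in the blow-up of $\Spec A^+$ along $J$. The ideal $J\ri_X^+$ is invertible, so there are compatible maps of locally ringed spaces
\[
\spm_J\colon(|X|,\ri_X^+/\pi)\to S_J .
\]
The standard affine charts pull back to rational subsets, and $|X|\cong\varprojlim_J|S_J|$ \cite[\S8.1]{Bhatt}. Each $\spm_J$ is surjective. Indeed, the local ring of the blow-up at $s\in S_J$ has no $\pi$-torsion, so it has a local map to a valuation ring $O$ in which $\pi\ne0$. Then $O/\bigcap_m\pi^mO$ defines a point of $X$ over $s$.

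If $s=\spm_J(x)$, then $\kappa(s)\subseteq\kappa(x)$. By Lemma \ref{lem:trdeg}, the fibers of the proper map $S_J\to\Spec(A^+/\pi)$ therefore have dimension at most $\delta$. A scheme of finite type over a separably closed field of characteristic $p$ has $\cd_p$ at most its dimension, and an affine $\Fp$-scheme has $\cd_p\le1$ (\cite[X, \S5]{SGA4} and noetherian approximation). As $p$ is nilpotent in $A^+/\pi$, proper base change gives $\cd_p(S_J)\le\delta+1$.

Let $\mathcal T$ be the limit of the topoi $S_{J,\et}$, with projections $q_J$. It is coherent, so it has enough points, and $H^a(\mathcal T,\mathcal G)=\varinjlim_JH^a(S_J,q_{J*}\mathcal G)$ for every abelian sheaf $\mathcal G$ \cite[VI, \S\S8--9]{SGA4}. Hence $\cd_p(\mathcal T)\le\delta+1$.

An étale $S_J$-scheme $W$ lifts uniquely to the $\pi$-adic completion of the blow-up, and the generic fiber $X_W$ of the lift is étale over $X$. If $W$ is affine and maps to a standard chart, then $X_W$ is affinoid perfectoid. The functors $W\mapsto X_W$ define the usual nearby cycle morphisms, and these assemble to $\psi\colon X_\et\to\mathcal T$. By the Leray spectral sequence it remains to show that $R^b\psi_*\mathcal F=0$ for $b>3$ and every $\Fp$-sheaf $\mathcal F$.

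A point of $\mathcal T$ is a compatible system $\bar s$ of geometric points $\bar s_J$ of the $S_J$. By \cite[Proposition 14.9]{Sch},
\[
(R^b\psi_*\mathcal F)_{\bar s}=H^b(X_{\bar s},\mathcal F),\qquad X_{\bar s}:=\varprojlim X_W,
\]
where the limit runs over all $J$ and all sufficiently small affine étale neighborhoods $W$ of $\bar s_J$. The system $\bar s$ determines a point $x\in|X|=\varprojlim|S_J|$, and the image of $X_{\bar s}$ lies in every open neighborhood of $x$. So $X_{\bar s}$ is affinoid pro-étale over the totally disconnected space $\Spa(K(x),K(x)^+)$. An affinoid perfectoid space of $\dimtrg$ zero over a totally disconnected space has $\cd_p\le3$ \cite[Lemma 3.12]{AM}, which finishes the proof.
\end{proof}

\section{\texorpdfstring{$\D^a_\hsld(\ri_X^+)$ for $p$-bounded spaces}{Descent for p-bounded spaces}}\label{sec:descent}

The goal of this section is the positive half of Theorem \ref{thm:main}.

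\begin{theorem}\label{thm:descent}
If $X=\Spa(A,A^+)$ is a $p$-bounded affinoid perfectoid space, then $\D^a_\hsld(A^+)\to\D^a_\hsld(\ri_X^+)$ is an equivalence.
\end{theorem}

\subsection{Recollections}\label{sec:recall}

For affinoid perfectoid $X=\Spa(A,A^+)$ we abbreviate
\[
\C(X):=\D_\hsld(A^+),\qquad \M(X):=\D^a_\hsld(A^+),\qquad \mm:=A^{\circ\circ}.
\]
Both categories are linear over the ordinary derived category of the abstract ring $A^+$. Tensor products with abstract modules refer to this structure. We use the following facts from \cite{AM}, where $f\colon Y\to X$ is a map of affinoid perfectoid spaces.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} There is a symmetric monoidal, right $t$-exact functor $\alpha^*\colon\D_\sld(A^+)\to\C(X)$, natural in $X$. The objects $\alpha^*A^+_\sld[S]$, for profinite $S$, are compact generators. The right adjoint $\alpha_*$ is conservative and $t$-exact, and it preserves limits and colimits. For compact $P$, the object $\alpha_*\alpha^*P$ is the $\pi$-completion of $P$ (Lemmas 2.5 and 2.7).
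\item\label{F2} Compact objects of $\C(X)$ are right-bounded and $\pi$-complete, and $f^*$ preserves right-bounded $\pi$-complete objects (Lemmas 2.5 and 2.12). The right adjoint $f_*$ commutes with $\alpha_*$, so it is $t$-exact and preserves limits and colimits.
\item\label{F3} The functor $(-)^a\colon\C(X)\to\M(X)$ preserves limits and colimits. It has a fully faithful left adjoint $(-)_!$ with $(M^a)_!=\mm\otimes_{A^+}M$ (Definition 4.2 and Lemma 2.35). This object is a sequential colimit of copies of $M$ along multiplications by scalars. Hence $f^*$ and $f_*$ pass to $\M$ and commute with $(-)_!$.
\item\label{F4} On $\M$, pushforward commutes with base change for all cartesian squares of affinoid perfectoid spaces (Corollary 2.26 and Lemma 4.6).
\item\label{F5} $\M$ is an étale sheaf on affinoid perfectoid spaces (Lemma 4.10).
\item\label{F6} Let $f$ be an affinoid pro-étale cover with $Y$ strictly totally disconnected, and let $Y_\bullet$ be its Čech nerve. Then the functor $\D^a_\hsld(A^+)\to\D^a_\hsld(\ri_X^+)$ identifies with $\M(X)\to\varprojlim_\Delta\M(Y_\bullet)$ (Theorem 4.7). Such a cover always exists by \cite[Lemma 7.18]{Sch}.
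\end{enumerate}

\begin{lemma}\label{lem:finitary}
Let $g\colon V\to X$ be a cofiltered limit of maps $g_i\colon V_i\to X$ of affinoid perfectoid spaces. Then $\varinjlim_ig_{i*}g_i^*M/\pi^k\cong g_*g^*M/\pi^k$ for all $M\in\C(X)$ and $k\ge1$.
\end{lemma}
\begin{proof}
Both sides preserve colimits, so we may take $M=\alpha^*A^+_\sld[S]$. After applying $\alpha_*$, the claim reads
\[
\varinjlim_i(\ri^+(V_i)/\pi^k)_\sld[S]\cong(\ri^+(V)/\pi^k)_\sld[S].
\]
We have $\ri^+(V)/\pi^k=\varinjlim_i\ri^+(V_i)/\pi^k$, and by its definition $R\mapsto R_\sld[S]$ commutes with filtered colimits of discrete rings.
\end{proof}

\subsection{Phantom maps}

\begin{definition}
A map $g$ in a compactly generated stable $\infty$-category is \emph{phantom} if $\pi_0\Hom(P,g)=0$ for all compact $P$. A map $g$ in $\M(X)$ is phantom if $g_!$ is. Given $f\colon Y\to X$, we call $g$ \emph{$f$-null} if $f^*g=0$.
\end{definition}

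\begin{lemma}\label{lem:phantom}
The following holds in $\M(X)$.
\begin{enumerate}[(i)]
\item Phantom maps form an ideal and are stable under filtered colimits and pullback.
\item If $u$ and $v$ are composable maps of towers which are termwise phantom, then $\varprojlim v\circ\varprojlim u$ is phantom.
\item A tower with phantom transition maps has limit zero.
\end{enumerate}
\end{lemma}
\begin{proof}
A colimit-preserving functor $\Phi$ between compactly generated categories preserves phantom maps $M\to N$. Indeed, write $M$ as a filtered colimit of compact objects $P_i$. Every map from a compact object to $\Phi M$ factors through some $\Phi P_i$, and $P_i\to N$ is zero. This gives stability under pullback, and the rest of (i) is clear.

By \ref{F3} we have $(\varprojlim M_k)_!=\mm\otimes\varprojlim(M_k)_!$, and $\mm\otimes-$ preserves phantom maps. So it suffices to prove (ii) and (iii) in $\C(X)$. For compact $P$ we have the Milnor sequence
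\[
0\to{\textstyle\varprojlim^1}\,\pi_1\Hom(P,M_k)\to\pi_0\Hom(P,\varprojlim M_k)\to\varprojlim\pi_0\Hom(P,M_k)\to0 .
\]
In (iii) both outer terms vanish. In (ii) both $u$ and $v$ induce zero on the outer terms, so their composite induces zero in the middle.
\end{proof}

Fix $f\colon Y\to X$ and put $\K:=\fib(\mathrm{id}\to f_*f^*)$. For each $N$ the map $\K N\to N$ is $f$-null, because $f^*N\to f^*f_*f^*N$ has a retraction. So every $M$ gives a sequence of $f$-null maps $\cdots\to\K^2M\to\K M\to M$.

Phantom maps were used in descent theory by Mathew \cite{Mat}. The next result is a case of the comonadicity theorem of Mao and Mondal \cite[\S5]{MM}, who attribute the version for phantom descendable ring maps to Burklund. We include a proof.

\begin{proposition}\label{prop:comonadic}
Assume there is an $r\ge1$ such that $\K^rM\to M$ is phantom for all $M\in\M(X)$. Then $\M(X)\to\varprojlim_\Delta\M(Y_\bullet)$ is an equivalence.
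\end{proposition}
\begin{proof}
By adjunction, an $f$-null map with target $N$ factors through $\K N$. By induction, a composite of $r$ such maps factors through $\K^rN\to N$, so it is phantom. Applied to identity maps, this shows that $f^*$ is conservative. By \ref{F4} and the dual of \cite[Corollary 4.7.5.3]{HA}, it remains to show that $f^*$ preserves $\Tot M^\bullet$ whenever $f^*M^\bullet$ is split.

Let $Z_a$ be the cofiber of $\Tot f^*M^\bullet\to\Tot_af^*M^\bullet$. The $Z_a$ are the partial totalizations of a split cosimplicial object with augmentation $0$. For any $E$, the second page of the spectral sequence computing $\pi_*\Hom(E,Z_{a+1})$ is therefore concentrated in cosimplicial degree $a+1$. So the map to $\pi_*\Hom(E,Z_a)$ vanishes. Taking $E=Z_{a+1}$ shows that $Z_{a+1}\to Z_a$ is zero.

Put $C_{a,c}:=\fib(\Tot_{a+c}M^\bullet\to\Tot_aM^\bullet)$. We have fiber sequences
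\[
Z_a[-1]\to f^*C_{a,c}\to Z_{a+c},
\]
and lowering $a$ by one induces zero on the outer terms. Hence $C_{a+2,c}\to C_{a,c}$ is $f$-null, and $C_{a+2r,c}\to C_{a,c}$ is phantom. Let
\[
F_a:=\varprojlim_cC_{a,c}=\fib(\Tot M^\bullet\to\Tot_aM^\bullet).
\]
By Lemma \ref{lem:phantom}(ii), $F_{a+4r}\to F_a$ is phantom. Parts (i) and (iii) of that lemma give $\varprojlim_af^*F_a=0$, which says that $f^*\Tot M^\bullet\cong\Tot f^*M^\bullet$.
\end{proof}

\subsection{Descent along pro-étale covers}

In this subsection $d:=\cd_p(X)$ is finite. For affinoid étale $j\colon U\to X$, the pushforward of étale sheaves is $t$-exact \cite[Lemma 3.6]{AM}, so $\cd_p(U)\le d$ as well. Let $\Lambda=\Z/p^m$. It follows that $\D(X_\et,\Lambda)$ is left-complete and compactly generated by the sheaves $\Lambda[U]$ (cf.\ \cite[Proposition 20.17]{Sch}).

Fact \ref{F5} only provides Čech descent, so we need the following lemma. It is analogous to a result for locally compact Hausdorff spaces in \cite[Lecture VII]{Six}.

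\begin{lemma}\label{lem:hyper}
Every $\D(\Lambda)$-valued sheaf $G$ on the affinoid étale site of $X$ is hypercomplete. Consequently such sheaves are stable under sectionwise colimits, and there is a natural convergent spectral sequence
\[
H^a(X_\et,\mathcal H^b(G))\Rightarrow H^{a+b}(G(X)),
\]
concentrated in $0\le a\le d$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ and $\mathcal S$ be the categories of presheaves and sheaves, and $s\colon\mathcal P\to\mathcal S$ the sheafification. Let $L\colon\mathcal S\to\D(X_\et,\Lambda)$ be the hypercompletion, with right adjoint $\iota$. Let $\Phi\colon\D(X_\et,\Lambda)\to\mathcal S$ be the colimit-preserving functor that agrees with $\iota$ on compact objects.

A compact object $Q\in\mathcal P$ lies in the thick subcategory generated by the free presheaves on affinoid étale $U$. Hence $LsQ$ is compact, and $sQ$ is bounded and therefore hypercomplete. So $sQ\cong\iota LsQ=\Phi LsQ$, naturally in $Q$. Both $s$ and $\Phi Ls$ preserve colimits, so $s\cong\Phi Ls$ on all of $\mathcal P$. Thus the localization $L$ is conservative, hence an equivalence. The other claims follow from the compactness of the $\Lambda[U]$ and from left-completeness.
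\end{proof}

\begin{proposition}\label{prop:modpi}
Let $f\colon Y\to X$ be an affinoid pro-étale cover, and let $g$ be a composite of $d+1$ maps in $\M(X)$ which are $f$-null. Then $g/\pi^k$ is phantom for every $k\ge1$.
\end{proposition}
\begin{proof}
Fix a compact $P\in\C(X)$, choose $m$ with $p^m\in\pi^kA^+$, and let $\Lambda=\Z/p^m$. For $M\in\M(X)$ and affinoid pro-étale $j\colon U\to X$ define
\[
H_M(U):=\Hom_{\M(U)}(j^*P^a,j^*M)\otimes_{A^+}A^+/\pi^k,\qquad G_M(U):=\mm\otimes_{A^+}H_M(U).
\]
These are complexes of $A^+/\pi^k$-modules, hence of $\Lambda$-modules. By \ref{F5}, $H_M$ is a sheaf on the affinoid étale site. By Lemma \ref{lem:hyper} so is $G_M$, which is a sequential colimit of copies of $H_M$. Since $P$ is compact,
\[
G_M(U)=\Hom_{\C(X)}(P,j_*j^*M_!/\pi^k).
\]

Write $Y=\varprojlim Y_i$ with affinoid étale covers $Y_i\to X$. For affinoid étale $U$, Lemma \ref{lem:finitary} gives
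\begin{equation}\label{eq:cont}
G_M(U\times_XY)=\varinjlim_iG_M(U\times_XY_i).
\end{equation}
Let $M\to M'$ be $f$-null and $\xi\in H^b(G_M(U))$. The image of $\xi$ in the cohomology of $G_{M'}$ vanishes on $U\times_XY$. By \eqref{eq:cont} it vanishes on an étale cover of $U$. So $G_M\to G_{M'}$ is zero on all cohomology sheaves.

By Lemma \ref{lem:hyper}, $H^0(G_M(X))$ has a natural filtration with $d+1$ graded pieces, and $f$-null maps induce zero on these pieces. Hence $g$ induces zero on $H^0(G_M(X))=\pi_0\Hom(P,M_!/\pi^k)$.
\end{proof}

The passage to the $\pi$-adic limit doubles the index, as it does in the proof of \cite[Theorem 2.30]{AM}.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Choose $f$ as in \ref{F6} and put $e=d+1$. By Proposition \ref{prop:comonadic} it suffices to show that $\K^{2e}M\to M$ is phantom for all $M\in\M(X)$. The functor $\K$ preserves colimits, so by Lemma \ref{lem:phantom}(i) we may assume $M=P^a$ with $P\in\C(X)$ compact.

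By \ref{F2}, each $\K^iP$ is right-bounded and $\pi$-complete. Hence $\K^iM=\varprojlim_k\K^iM/\pi^k$ in $\M(X)$. Both maps in
\[
\K^{2e}M\to\K^eM\to M
\]
are phantom modulo every $\pi^k$, by Proposition \ref{prop:modpi}. By Lemma \ref{lem:phantom}(ii) their composite is phantom.
\end{proof}

\section{Obstructions to descent}\label{sec:obstruction}

We now prove the negative results. Both use the module that, up to a shift, computes the compactly supported coherent cohomology of affine space in \cite[Lecture VIII]{CS}.

\subsection{The dual of a polynomial ring}

In this subsection all rings, modules and tensor products are classical. Fix $n\ge1$ and write $T=(T_1,\dots,T_n)$. For a ring $R$ let
\[
\Omega_R:=\Hom_R(R[T],R).
\]
This is the $R[T]$-module of functions $\omega\colon\N^n\to R$, with $(T^b\omega)(a)=\omega(a+b)$. Let $\lambda\in\Omega_R$ be the characteristic function of the set $\{(2^m,\dots,2^m):m\ge0\}$.

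\begin{lemma}\label{lem:pure}
Let $R\to O$ be a map from a noetherian ring to a local ring. Let $t_1,\dots,t_n\in O$ have residues that are algebraically independent over the image of $R$ in the residue field. View $O$ as an $R[T]$-algebra via $T_i\mapsto t_i$. Then for every $O$-module $Q$ the map
\[
Q\to\Omega_R\otimes_{R[T]}Q,\qquad c\mapsto\lambda\otimes c,
\]
is injective.
\end{lemma}
\begin{proof}
Let $\mathfrak p\subseteq R$ be the preimage of the maximal ideal, and $D=R/\mathfrak p$. By assumption the preimage of the maximal ideal in $R[T]$ is $\mathfrak q:=\mathfrak pR[T]$. We prove the claim for all $R[T]_{\mathfrak q}$-modules $Q$. Passing to filtered colimits, we may assume that $Q$ is finitely generated. By Krull's intersection theorem, a non-zero element of $Q$ survives in some $Q/\mathfrak q^mQ$. So we may assume that $Q$ has finite length.

As $R$ is noetherian, $\Omega_R$ is flat over $R$ and $\Omega_R\otimes_RD=\Omega_D$. The group $\Tor_1^{R[T]}(\Omega_R,\kappa(\mathfrak q))$ is a localization of
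\[
\Tor_1^{R[T]}(\Omega_R,D[T])=\Tor_1^R(\Omega_R,D)=0 .
\]
Induction on the length therefore reduces us to $Q=\kappa(\mathfrak q)$, the fraction field of $D[T]$. Here we must show that $h\lambda\ne0$ in $\Omega_D$ for every non-zero $h=\sum h_bT^b\in D[T]$. This holds because, for $m\gg0$, the value of $h\lambda$ at $(2^m,\dots,2^m)-b$ is $h_b$.
\end{proof}

\subsection{Locally connective modules}

If $R$ is finitely generated, we view $\Omega_R=\prod_{\N^n}R$ as a solid $R$-module. It is the base change of the compact object $\Omega_\Z$ along $\Z_\sld\to R_\sld$. For affinoid perfectoid $V=\Spa(B,B^+)$, let $\Omega_V\in\C(V)$ be the base change of $\Omega_\Z$. It is a module over the abstract ring $B^+[T]$.

\begin{definition}
For $t=(t_1,\dots,t_n)\in(B^\circ)^n$ put
\[
N_V(t):=\Omega_V\otimes_{B^+[T]}B^\circ\in\C(V),
\]
where $T_i$ acts on the abstract ring $B^\circ$ by $t_i$.
\end{definition}

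Since $B^+\to B^\circ$ is an almost isomorphism, $N_V(t)^a$ is compatible with pullback in $V$.

\begin{lemma}\label{lem:connective}
If $t_j\in t_iB^+$ for some $i$ and all $j$, then $N_V(t)$ is $(n-1)$-connective.
\end{lemma}
\begin{proof}
Say $i=1$ and $t_j=u_jt_1$ with $u_j\in B^+$. Let $R\subseteq B^+$ be generated by $u_2,\dots,u_n$. The elements $T_j-u_jT_1$ for $j\ge2$ form a regular sequence in $R[T]$ with quotient $R[T_1]$, and they vanish in $B^\circ$. Self-duality of the Koszul complex gives
\[
\Omega_R\otimes_{R[T]}R[T_1]\cong\underline{\Hom}_{R[T]}(R[T_1],\Omega_R)[n-1]\cong\underline{\Hom}_R(R[T_1],R)[n-1]
\]
in $\D_\sld(R)$. The last object is $(\prod_\N R)[n-1]$. We obtain $N_V(t)$ from it by base change to $\C(V)$ followed by $-\otimes_{B^+[T_1]}B^\circ$. Both operations are right $t$-exact.
\end{proof}

\begin{proposition}\label{prop:modules}
Let $X=\Spa(A,A^+)$ be affinoid perfectoid and $f\colon Y\to X$ as in \ref{F6}. Let $\pi,\varpi$ be pseudo-uniformizers with $\pi\in\varpi^2A^+$. For each integer $n$ with $1\le n\le\delta(X)$ there are $M_n\in\C(X)$ and $\lambda_n\in\pi_0\Hom(1,M_n)$ such that:
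\begin{enumerate}[(i)]
\item $f^*M_n^a$ is the almostification of an $(n-1)$-connective object;
\item for each $E\in\{A^+,A,A^+/\pi\}$, the image of $\varpi\lambda_n$ in $\pi_0\Hom(1,M_n\otimes_{A^+}E)$ is non-zero.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:trdeg} there are $x\in X$ and $t_1,\dots,t_n\in K(x)^+$ whose residues are algebraically independent over $\kappa(\spm(x))$. Put $K=K(x)$, and let $L^+\subseteq K(x)^+$ be the smallest ring of integral elements of $K$ containing the image of $A^+$. The image of $L^+$ in $\kappa(x)$ is integral over that of $A^+$, so the residues of the $t_j$ are algebraically independent over it. Consider $i\colon V:=\Spa(K,L^+)\to X$ and set
\[
M_n:=i_*N_V(t).
\]
Let $\lambda_n$ be the class of $\lambda\otimes1$.

We prove (i). The map $i$ is a quasicompact injection, because $A$ generates a dense subfield of $K$. So $i$ is quasi-pro-étale, and $V':=V\times_XY$ is strictly totally disconnected \cite[Corollary 10.6 and Lemma 7.19]{Sch}. Let $i'\colon V'\to Y$ be the projection. By \ref{F4}, $f^*M_n^a=(i'_*N_{V'}(t))^a$. The $t_j$ are invertible in $K$, and the cover of $V'$ by the $n$ open sets $\{|t_j|\le|t_l|\text{ for all }j\}$, $1\le l\le n$, splits. So $V'$ is a finite disjoint union of spaces to which Lemma \ref{lem:connective} applies. As $i'_*$ is $t$-exact, (i) follows.

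For (ii), let $R$ run through the finitely generated subrings of $L^+$ that contain $\pi$. By \ref{F1}, $\Hom(1,\Omega_V)/\pi^k$ is the underlying complex of $\Omega_\Z\otimes_{\Z_\sld}(L^+/\pi^k)_\sld$, which is $\varinjlim_R\Omega_R/\pi^k$. The unit is compact, so $\Hom(1,-)$ commutes with tensoring by abstract modules. Hence
\[
\pi_0\Hom(1,M_n/\pi^k)=\varinjlim_R\ \Omega_R\otimes_{R[T]}K^\circ/\pi^k,
\]
with underived tensor products on the right. Apply Lemma \ref{lem:pure} with $O=K(x)^+$ and $Q=K^\circ/\pi^k$. It shows that, for $c\in A^+$, the class $c\lambda_n$ vanishes in this group only if $c\in\pi^kK^\circ$. So $\pi^{k-1}\varpi\lambda_n$ is non-zero modulo $\pi^k$ for every $k\ge1$. The case $k=1$ settles $E=A^+$ and $E=A^+/\pi$. Varying $k$ shows that no power of $\pi$ kills $\varpi\lambda_n$, which settles $E=A$.
\end{proof}

\subsection{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
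Proposition \ref{prop:cd} shows that (a) implies (b), and Theorem \ref{thm:descent} that (b) implies (c). Passing to modules over $A$ and $A^+/\pi$ gives (d) and (e), cf.\ \cite[Remarks 4.4, 4.5 and 4.12]{AM}.

It remains to show that none of the three functors is fully faithful if $\delta(X)=\infty$. Fix $E\in\{A^+,A,A^+/\pi\}$. Take $f$, $\varpi$, $M_n$ and $\lambda_n$ as in Proposition \ref{prop:modules}, for all $n\ge1$, and put $M_n':=M_n\otimes_{A^+}E$. The pullback of $M_n'^a$ to each term $Y_m$ of the Čech nerve is the almostification of an $(n-1)$-connective object.

For a sequence of objects of $\C(Y_m)$ whose connectivity tends to infinity, the direct sum maps isomorphically to the product. Indeed, by \ref{F1} this can be checked in condensed abelian groups, where sums and products are exact. So the projections exhibit the image of $\bigoplus_nM_n'^a$ as a product in every $\M(Y_m)$. It is therefore a product in $\varprojlim_\Delta\M(Y_\bullet)$, and in the category of $E$-modules there.

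Suppose that the comparison functor on $E$-modules is fully faithful. Then it reflects products, so $\bigoplus_nM_n'\to\prod_nM_n'$ is an almost isomorphism in $\C(X)$. As the unit is compact, the cokernel of
\[
\bigoplus_n\pi_0\Hom(1,M_n')\to\prod_n\pi_0\Hom(1,M_n')
\]
is killed by $\mm$. But all components of $\varpi\cdot(\lambda_n)_n$ are non-zero by Proposition \ref{prop:modules}(ii). This is a contradiction.
\end{proof}

The equivalence of (a) and (b) has a quantitative form.

\begin{corollary}
Every affinoid perfectoid space $X$ satisfies $\delta(X)-1\le\cd_p(X)\le\delta(X)+4$.
\end{corollary}
\begin{proof}
Only the lower bound is left. Assume $d=\cd_p(X)<\infty$ and let $1\le n\le\delta(X)$. Take the sheaf $G_M$ from the proof of Proposition \ref{prop:modpi}, with $P=1$, $k=1$ and $M=M_n^a$. By Proposition \ref{prop:modules}(i) and \eqref{eq:cont}, $\mathcal H^b(G_M)=0$ for $b>1-n$. By Proposition \ref{prop:modules}(ii), $H^0(G_M(X))=\mm\otimes\pi_0\Hom(1,M_n/\pi)$ is non-zero. The spectral sequence of Lemma \ref{lem:hyper} forces $d\ge n-1$.
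\end{proof}

\subsection{The unmodified category}\label{sec:unmodified}

We finish with the counterexample for $\D_\sld$. It exploits the fact that solidification over $A^+$ is an uncompleted colimit over finitely generated subrings. We use Lemma \ref{lem:pure} with a single variable $T$.

\begin{proof}[Proof of Theorem \ref{thm:unmodified}]
Let $C$ be an algebraically closed perfectoid field, of either characteristic, containing elements $a_1,a_2,\ldots\in\ri_C$ whose residues are algebraically independent over $\Fp$. Let $\pi\in C$ be a pseudo-uniformizer. Consider
\[
I\subseteq A^+\subseteq B^+:=\prod_{j\ge1}\ri_C,
\]
where $A^+$ consists of the convergent sequences and $I$ of the null sequences. All three carry the $\pi$-adic topology. Put $A=A^+[1/\pi]$ and $B=B^+[1/\pi]$. The space $\Spa(A,A^+)$ is strictly totally disconnected, with underlying space $\{1,2,\dots,\infty\}$. The image of $\Spa(B,B^+)$ is quasicompact and dense, so $\Spa(B,B^+)\to\Spa(A,A^+)$ is surjective. It suffices to find a non-zero object killed by this cover, since we may afterwards refine the cover by a strictly totally disconnected space.

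The element $a=(a_j)_j\in B^+$ acts $A^+$-linearly on $I$. Let $W:=\Z((T^{-1}))$, and define
\[
M_0:=\operatorname{cone}\big(T-a\colon I\otimes_{\Z_\sld}W\to I\otimes_{\Z_\sld}W\big)\in\D_\sld(A^+,\Z).
\]
Let $M\in\D_\sld(A^+)$ be its base change. Then $M=\varinjlim_RM_R$, where $R$ runs through the finitely generated subrings of $A^+$ and $M_R$ is the base change of $M_0$ to $(A^+,R)_\sld$.

We first show that $M\otimes_{A^+_\sld}B^+_\sld=0$. The module $I$ is $\pi$-complete and discrete modulo $\pi$, hence nuclear \cite[Lemma 2.18]{AM}. So is its base change $I':=I\otimes_{A^+_\sld}B^+_\sld$. On nuclear objects we have $\alpha_*\alpha^*\cong\mathrm{id}$ \cite[Proposition 2.17 and its proof]{AM}, so \ref{F2} shows that $I'$ is $\pi$-complete. With the coordinate idempotents $e_j$ we have
\[
I/\pi=\bigoplus_je_jA^+/\pi=\bigoplus_je_jB^+/\pi .
\]
Hence the natural map $I'\to I$ is an isomorphism modulo $\pi$, and so it is an isomorphism. Under it the endomorphism $a$ becomes multiplication by the scalar $a\in B^+$. Now $T-a$ is invertible on $W\otimes_{\Z_\sld}\Z[a]_\sld=\Z[a]((T^{-1}))$, hence on $W\otimes_{\Z_\sld}B^+_\sld$. This proves the vanishing.

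It remains to show that $M[1/\pi]\in\D_\sld(A,A^+)$ is non-zero. The residue pairing gives a $\Z[T]$-linear surjection $W\to\Omega_\Z$. Choose a lift $w\in W$ of $\lambda$, and let $\xi\in\pi_0M_0(*)$ be the class of $(\pi^j)_j\otimes w$. If $M[1/\pi]=0$, then $\pi^m\xi$ vanishes in $\pi_0M_R(*)$ for some $m$ and some $R$.

Each of the finitely many generators of $R$ is a sequence with eventually constant residue. So the map from $R$ to the residue field of $C$ given by the $j$-th coordinate is independent of $j$ for $j\gg0$. Its image has finite transcendence degree. We can therefore choose such a $j$ for which the residue of $a_j$ is transcendental over this image.

Let $Q:=\ri_C/\pi^{m+j+1}$, viewed as a discrete $A^+[T]$-module via the $j$-th coordinate and $T\mapsto a_j$. The underived tensor product $\Omega_R\otimes_{R[T]}Q$ is a condensed $A^+$-module which is solid over $R$. The maps $I\to Q$ and $W\to\Omega_R$ induce a map $M_0\to\Omega_R\otimes_{R[T]}Q$, which therefore factors through $M_R$. It sends $\pi^m\xi$ to $\lambda\otimes\pi^{m+j}$. This element is non-zero by Lemma \ref{lem:pure} with $O=\ri_C$, a contradiction.
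\end{proof}

\end{document}
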